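\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}:}

\title{Extension of dispersive operators: Which operators on $L^p$ are restrictions of generators of positive semigroups?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
By a theorem of Phillips, every densely defined dissipative operator on a Hilbert space extends to the generator of a contraction semigroup. We study the corresponding extension problem for dispersive operators and positive semigroups on $L^p$, $1\le p<\infty$. We first show that the analogue of Phillips' theorem is false, even for symmetric Dirichlet operators on $\ell^2$, and even if the space may be replaced by any larger Banach lattice. We then identify the missing condition, which is an inequality for suprema of finitely many elements of the domain. On $\ell^p$ it is necessary and sufficient for the existence of an extension generating a positive contraction semigroup, so the problem is solved completely for discrete spaces. The same holds on every $L^p$ with $p>1$ for operators of finite deficiency. In general, the condition is necessary and sufficient for such an extension on a larger $L^p$-space. As applications, we characterize the generators on $\ell^p$ by a maximality property, and we obtain an Echeverr\'ia-type criterion on countable spaces in which the test functions need not form an algebra.
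\end{abstract}

\section{Introduction}

Let $A$ be a densely defined operator on $X=L^p(\mu)$, and consider the evolution equation
\begin{equation}\label{eq:evol}
\frac{d}{dt}u(t)=Au(t),\quad t\ge0.
\end{equation}
Usually $A$ is known only on a space of test functions, and solving \eqref{eq:evol} means extending $A$ to the generator of a $C_0$-semigroup. For $p=2$ and contraction semigroups, Phillips \cite{Ph59} proved that this is possible if and only if $A$ is dissipative. On general Banach spaces that statement fails, by an example of Lumer and Phillips on $C_0(0,1)$ \cite[pp.~688--689]{LuPh61}, but it is restored if the space may be enlarged; see the recent work \cite{Ext25}.

For Kolmogorov and Fokker-Planck equations the semigroup also has to preserve positivity. To deal with this, Phillips \cite{Ph62} introduced dispersive operators, and proved that the generators of positive contraction semigroups are the densely defined dispersive operators which satisfy the range condition; see \cite{Sa70} and \cite{ArChKa82} for further developments. Without the range condition, extensions have been constructed for particular classes of operators. These include Kolmogorov matrices acting on finitely supported sequences \cite{Ka54}, \cite{Ph62}, symmetric operators with a Markovian form \cite{FuOsTa11}, and non-degenerate diffusion operators with an infinitesimally invariant measure \cite{St99}. For a general domain we know of no published answer, even on $\ell^2$, to the question whether dispersivity suffices, and of no criterion for the existence of an extension. Our first result answers the question:

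\medskip
$\bullet\quad$ {\it Dispersivity does not suffice on any of the spaces $\ell^p$ and $L^p(0,1)$, $1\le p<\infty$, and enlarging the Banach lattice does not help. For $p>1$ there may be no extension generating a positive $C_0$-semigroup at all, contractive or not (Theorem \ref{thm:no}).}

\medskip
Dispersivity tests one function at a time, whereas a positive operator also controls suprema of several functions. We call $A$ \emph{jointly dispersive} if its resolvent satisfies the resulting inequalities. Our second result is that there is no further obstruction:

\medskip
$\bullet\quad$ {\it A densely defined operator on $\ell^p$ extends to the generator of a positive contraction semigroup on $\ell^p$ if and only if it is jointly dispersive. On an arbitrary $L^p$-space, joint dispersivity is equivalent to the existence of such an extension on a larger $L^p$-space. No enlargement is needed if $p>1$ and the deficiency is finite (Theorem \ref{thm:yes}).}

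\medskip
The proof of the second result has three parts.
\begin{enumerate}
\item[I] We extend the resolvent at a single large parameter to a positive operator. This is a one-sided version of the extension theorems for regular operators due to L\'evy \cite{Le80} and Pisier \cite{Pi94}, and the use of the Hahn-Banach theorem is theirs.
\item[II] We send the parameter to infinity in an ultrapower, which yields a generator on a larger $L^p$-space.
\item[III] In the discrete case we remove the added states by killing at an infinite rate. This is the absorption technique of Voigt \cite{Vo86} and Arendt and Batty \cite{ArBa93}.
\end{enumerate}
The first counterexample is an infinitesimal version of the known gap between directional and matrix majorization, for which see \cite[Chapter 15]{MaOl79}.

Among the consequences we mention the following:

\medskip
$\circ\quad$ On $\ell^p$, the generators of positive contraction semigroups are exactly the maximal densely defined jointly dispersive operators (Corollary \ref{coro:max}).

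\medskip
$\circ\quad$ On a countable space, joint dispersivity characterizes the martingale problems which have a stationary solution with a given marginal (Corollary \ref{coro:stat}).

\medskip
One case is not settled here. If $\mu$ is not purely atomic, and the deficiency is infinite or $p=1$, we do not know whether the enlargement can be avoided; see Remark \ref{rem:open}.

Section \ref{s:main} contains the problems, the main results and their proofs. Consequences are derived in Section \ref{s:cons}. The standard facts that we use are stated in Section \ref{s:elements}.

\section{The extension problem for dispersive operators}\label{s:main}

All spaces are real and all operators are linear. Throughout, $(E,\mu)$ is a nonzero $\sigma$-finite measure space, $1\le p<\infty$, $1/p+1/p'=1$, and $X:=L^p(\mu)$. We set
\[
\varphi_p(t):=\begin{cases}t^{p-1},&t>0,\\0,&t\le0,\end{cases}
\qquad \M(f_i):=f_1\vee\dots\vee f_n\vee0
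\]
for a finite family $(f_i)_{i\le n}$ in a Banach lattice. A \emph{larger Banach lattice} is one which contains $X$ isometrically as a closed sublattice; $X$ itself is allowed.

\subsection{Dispersive operators and two open problems}

\begin{defi}
An operator $A$ on $X$ is \emph{dispersive} if
\begin{equation}\label{eq:disp}
\int_E Af\,\varphi_p(f)\,d\mu\le0,\quad f\in D(A).
\end{equation}
An operator on a Banach lattice is \emph{$m$-dispersive} if it generates a $C_0$-semigroup of positive contractions.
\end{defi}

Every restriction of an $m$-dispersive operator on $X$ is dispersive \cite{Ph62}. This leads to the following questions.

\medskip\noindent
{\bf Open problem 1 (OP1):} {\it Does every densely defined dispersive operator on $X$ have an $m$-dispersive extension, on $X$ or at least on a larger Banach lattice?}

\medskip\noindent
{\bf Open problem 2 (OP2):} {\it Which densely defined operators on $X$ have an $m$-dispersive extension?}

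\medskip
The example of \cite{LuPh61} does not bear on these questions. It lives on $C_0(0,1)$, it has no contractive extension there whether positive or not, and it does have an $m$-dispersive extension on the continuous functions on the circle.

\subsection{The main results}

\begin{thm}[Answer to OP1]\label{thm:no}
The following assertions hold.
\begin{enumerate}[(i)]
\item There are a finite measure space $(E,\mu)$, which can be chosen purely atomic or nonatomic, and an operator $A:D(A)\subset L^\infty(\mu)\to L^\infty(\mu)$ such that:
\begin{enumerate}
\item[(i.1)] $D(A)$ is dense in every $L^p(\mu)$, $1\le p<\infty$, $A$ is symmetric, $1\in D(A)$, and $A1=0$.
\item[(i.2)] $\int Af\,\varphi(f)\,d\mu\le0$ for all $f\in D(A)$ and all continuous nondecreasing $\varphi:\R\to\R$. In particular, $A$ is dispersive on every $L^p(\mu)$.
\item[(i.3)] For no $p\in[1,\infty)$ does $A$ have an $m$-dispersive extension on a Banach lattice larger than $L^p(\mu)$.
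\end{enumerate}
\item Let $1<p<\infty$, and let $X=\ell^p$ or $X=L^p(0,1)$. There is a densely defined dispersive operator on $X$, symmetric if $p=2$, such that none of its extensions generates a positive $C_0$-semigroup on a larger Banach lattice.
\end{enumerate}
\end{thm}

In (i), the space $L^p(\mu)$ is lattice isometric to $\ell^p$ or to $L^p(0,1)$, respectively. The choice $\varphi(t)=(t-1)^+$ in (i.2) shows that $A$ is a Dirichlet operator.

To answer OP2 we introduce the following hypothesis.

\medskip\noindent
$\mathbf{H_\vee}\quad$ For all $\alpha>0$, $n\ge1$ and $f_1,\dots,f_n\in D(A)$,
\begin{equation}\label{eq:joint}
\alpha\,\|\M(f_i)\|_p\le\big\|\M\big((\alpha-A)f_i\big)\big\|_p .
\end{equation}

\noindent
We say that $A$ is \emph{jointly dispersive} if $\mathbf{H_\vee}$ holds. By H\"older's inequality, \eqref{eq:disp} implies the case $n=1$ of \eqref{eq:joint}. Our notion is unrelated to Kunita's complete dispersiveness, which is discussed in \cite{Sa70}.

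\begin{thm}[Answer to OP2]\label{thm:yes}
For a densely defined operator $A$ on $X$, the following assertions are equivalent.
\begin{enumerate}[(i)]
\item $A$ satisfies $\mathbf{H_\vee}$.
\item $A$ has an $m$-dispersive extension on a larger Banach lattice.
\item $A$ has an $m$-dispersive extension on a larger Banach lattice which is an $L^p$-space.
\end{enumerate}
Assume in addition one of the following conditions:
\begin{enumerate}
\item[(a)] $\mu$ is purely atomic;
\item[(b)] $p>1$, and the closure of $(\alpha-A)D(A)$ has finite codimension in $X$ for every $\alpha>0$.
\end{enumerate}
Then (i)--(iii) are also equivalent to:
\begin{enumerate}
\item[(iv)] $A$ has an $m$-dispersive extension on $X$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:open}
We do not know whether (i) implies (iv) when neither (a) nor (b) holds. If $\mu$ is a probability measure and $A1=0$, then (iv) amounts to a Markov semigroup for $A$ with invariant measure $\mu$. The remaining case is therefore close to the first open problem in the epilogue of \cite{ArBoGh12}, which asks for an optimal process that is both ergodic and Markov. We do not solve that problem.
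\end{rem}

\subsection{Proofs of the main results}

\subsubsection{Some technical lemmas}

\begin{lem}\label{lem:nec}
Let $\alpha>0$, and let $G$ be a bounded positive operator on a larger Banach lattice such that $G(\alpha-A)f=f$ for all $f\in D(A)$. Then
\[
\|\M(f_i)\|_p\le\|G\|\,\big\|\M\big((\alpha-A)f_i\big)\big\|_p,\quad f_1,\dots,f_n\in D(A).
\]
In particular, an operator which has an $m$-dispersive extension on a larger Banach lattice satisfies $\mathbf{H_\vee}$.
\end{lem}

\begin{proof}
Set $g:=\M((\alpha-A)f_i)$. Then $Gg\ge0$ and $f_i=G(\alpha-A)f_i\le Gg$ for each $i$. Hence $0\le\M(f_i)\le Gg$. For the last assertion, take for $G$ the resolvent of the extension.
\end{proof}

The next lemma is the one-sided counterpart of \cite{Le80} and \cite{Pi94}.

\begin{lem}\label{lem:HB}
Let $Y\subset X$ be a linear subspace, and let $J:Y\to X$ satisfy
\begin{equation}\label{eq:J}
\|\M(Jy_i)\|_p\le\|\M(y_i)\|_p\quad\mbox{for all finite families }(y_i)\subset Y.
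\end{equation}
Then $J$ extends to a positive contraction on $X$.
\end{lem}

\begin{proof}
Let $\pi=(E_1,\dots,E_m)$ be disjoint sets of finite positive measure. Define a positive contraction $C:X\to\ell^p_m$ and a positive isometry $D:\ell^p_m\to X$ by
\[
(Cf)_j:=\mu(E_j)^{1/p-1}\int_{E_j}f\,d\mu,\qquad De_j:=\mu(E_j)^{-1/p}1_{E_j}.
\]
We first extend $CJ$. For $F=(F_1,\dots,F_m)\in X^m$ set
\[
q(F):=\inf\big\{\|g\|_p\|a\|_{p'}:\ 0\le g\in X,\ a\in(0,\infty)^m,\ F_j\le a_jg\mbox{ for all }j\big\}.
\]
This functional is finite and positively homogeneous.

To see that it is subadditive, let $(g,a)$ and $(\tilde g,\tilde a)$ be admissible for $F$ and $\tilde F$. We may assume that $g,\tilde g\neq0$. Put $s:=\|g\|_p\|a\|_{p'}$. After replacing $(g,a)$ by $(tg,a/t)$ for a suitable $t>0$, we have $\|g\|_p=s^{1/p}$ and $\|a\|_{p'}=s^{1/p'}$. Normalize $(\tilde g,\tilde a)$ in the same way, and let
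\[
\hat g:=(g^p+\tilde g^p)^{1/p},\qquad \hat a_j:=(a_j^{p'}+\tilde a_j^{p'})^{1/p'},
\]
with $\hat a_j:=a_j\vee\tilde a_j$ if $p=1$. By H\"older's inequality, $F_j+\tilde F_j\le\hat a_j\hat g$. Moreover $\|\hat g\|_p\|\hat a\|_{p'}\le s+\tilde s$. Thus $q$ is sublinear.

On $Y^m$ consider the linear functional $\Lambda(F):=\sum_j(CJF_j)_j$. If $(g,a)$ is admissible for $F\in Y^m$ and $y_j:=F_j/a_j$, then $\M(y_i)\le g$. So \eqref{eq:J} gives
\[
\Lambda(F)\le\sum_ja_j\big(C\M(Jy_i)\big)_j\le\|a\|_{p'}\|\M(Jy_i)\|_p\le\|a\|_{p'}\|g\|_p .
\]
Hence $\Lambda\le q$ on $Y^m$, and by the Hahn-Banach theorem $\Lambda$ extends to $X^m$ with $\Lambda\le q$. Define $T:X\to\ell^p_m$ by
\[
(Tf)_j:=\Lambda(0,\dots,f,\dots,0),\quad\mbox{with $f$ in position $j$}.
\]
Then $T=CJ$ on $Y$. Since $q$ vanishes on families of nonpositive functions, $T$ is positive. For $f\ge0$ and $a\in(0,\infty)^m$,
\[
\sum_ja_j(Tf)_j=\Lambda(a_1f,\dots,a_mf)\le\|a\|_{p'}\|f\|_p .
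\]
Together with positivity, this shows that $T$ is a contraction.

Thus $T_\pi:=DT$ is a positive contraction on $X$ which equals $DCJ$ on $Y$. Direct the families $\pi$ by inclusion of the spans of their indicators. The averaging operators $DC$ converge strongly to the identity, so $T_\pi y\to Jy$ for $y\in Y$. Let $T_\infty:X\to X^{**}$ be a cluster point of the net $(T_\pi)$ for pointwise weak$^*$ convergence. It is a positive contraction extending $J$. It remains to compose it with a positive contractive projection of $X^{**}$ onto $X$; see Proposition \ref{prop:lattice}(iii).
\end{proof}

\begin{lem}\label{lem:Rn}
Assume $\mathbf{H_\vee}$. For every integer $n\ge1$ there are positive operators $R^n_\alpha$, $0<\alpha\le n$, on $X$ such that
\begin{equation}\label{eq:Rn}
\|\alpha R^n_\alpha\|\le1,\qquad R^n_\alpha-R^n_\beta=(\beta-\alpha)R^n_\alpha R^n_\beta,\qquad R^n_\alpha(\alpha-A)f=f,\quad f\in D(A).
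\end{equation}
\end{lem}

\begin{proof}
Applying \eqref{eq:joint} to the pair $f,-f$ shows that $n-A$ is injective. The operator $J:=n(n-A)^{-1}$ on $(n-A)D(A)$ satisfies \eqref{eq:J}. By Lemma \ref{lem:HB} there is a positive operator $R$ on $X$ with $\|nR\|\le1$ and $R(n-A)f=f$ for $f\in D(A)$. Set
\[
R^n_\alpha:=\big(I-(n-\alpha)R\big)^{-1}R=\sum_{k\ge0}(n-\alpha)^kR^{k+1}.
\]
The series gives positivity and the norm bound, and the closed form gives the resolvent equation. The last identity follows from $R(\alpha-A)f=(I-(n-\alpha)R)f$.
\end{proof}

Finally, we describe how a partially defined matrix can be turned into a boundary condition for a densely defined operator. A \emph{string} is one of the following two collections $(S,m,L,\mathcal C,w)$.

\medskip
$\circ\quad$ $S=(0,1)$, $m$ is Lebesgue measure, $Lf=f''$, $\mathcal C=C_c^\infty(0,1)$, and $w(x)=(x^2-1)/2$.

\medskip
$\circ\quad$ $S=\{0,1,2,\dots\}$, $m(k)=2^{-k-1}$, $\mathcal C$ is the space of finitely supported functions, and
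\[
Lf(k)=\frac{c_k\big(f(k+1)-f(k)\big)-c_{k-1}\big(f(k)-f(k-1)\big)}{m(k)},\qquad
w(k)=-\sum_{j\ge k}2^{-j}(1-2^{-j-1}),
\]
where $c_k=2^k$ for $k\ge0$ and $c_{-1}=0$.

\medskip
In both cases $m$ is a probability measure, $L1=0$, $Lw=1$ and $|w|\le2$.

Let $V$ be a finite set, $U\subset\R^V$ a subspace, and $b:U\to\R^V$ a linear map. Equip $E:=V\times S$ with the product $\mu$ of counting measure and $m$. Let $A_b$ act as $L$ on each copy of $S$, with domain consisting of the functions
\begin{equation}\label{eq:dom}
f(v,\cdot)=h_v+u(v)+(bu)(v)\,w,\qquad u\in U,\quad h_v\in\mathcal C .
\end{equation}

\begin{lem}\label{lem:string}
The domain of $A_b$ is dense in every $L^p(\mu)$, $1\le p<\infty$. For $f$ as in \eqref{eq:dom} and $\varphi$ continuous and nondecreasing,
\begin{equation}\label{eq:green}
\int_EA_bf\,\varphi(f)\,d\mu\le\sum_{v\in V}(bu)(v)\,\varphi(u(v)).
\end{equation}
If the form $\sum_v(bu)(v)\,\tilde u(v)$ is symmetric on $U$, then $A_b$ is symmetric.
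\end{lem}

\begin{proof}
Density is obtained by taking $u=0$. Now consider $f=h+r+sw$ on one string, with $h\in\mathcal C$ and $r,s\in\R$. The flux of $f$ is $f'$ in the first case and $c_k(f(k+1)-f(k))$ in the second. It vanishes at the left end. At the right end, $f$ tends to $r$ and the flux tends to $s$. Integration or summation by parts therefore gives
\[
\int_SLf\,\varphi(f)\,dm\le s\,\varphi(r),\qquad \int_S(\tilde fLf-fL\tilde f)\,dm=s\tilde r-\tilde sr ,
\]
where $\tilde f=\tilde h+\tilde r+\tilde sw$. For the inequality we take $\varphi\in C^1$ first, and then approximate locally uniformly. Summing over $v$ proves the lemma.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:no}}

We fix either of the two strings. Steps OP1.1--OP1.3 prove (i), and Steps OP1.4--OP1.5 prove (ii).

\step{OP1.1} {\it A configuration of eight points.}
Let $\omega:=e^{2\pi \mathrm i/3}$, and let $V\subset\mathbb C$ consist of the endpoints
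\[
e_j^\pm:=\omega^j(1\pm\mathrm i),\quad j=0,1,2,\qquad e_3^\pm:=\pm\mathrm i/3
\]
of four segments. Give the segments the weights $\sigma_0=\sigma_1=\sigma_2=1$ and $\sigma_3=-1$. For $u\in\R^V$ put
\[
\Delta_ju:=u(e_j^+)-u(e_j^-),\qquad (bu)(e_j^\pm):=\mp\sigma_j\Delta_ju .
\]
Then $b1=0$ and
\begin{equation}\label{eq:bform}
\sum_v(bu)(v)\,g(v)=-\sum_{j=0}^3\sigma_j\,\Delta_ju\,\Delta_jg,\qquad u,g\in\R^V .
\end{equation}
Let $U$ be the space of restrictions to $V$ of the real affine functions on $\mathbb C$.

\step{OP1.2} {\it We claim that $\sum_v(bu)(v)\,\varphi(u(v))\le0$ for $u\in U$ and nondecreasing $\varphi$.}

Write $u=c+r\ell$, where $r\ge0$, $\ell(z)=\mathrm{Re}(z\bar\zeta)$ and $|\zeta|=1$. The function $\psi(t):=\varphi(c+rt)$ is nondecreasing. So the numbers $d_j:=\Delta_j\ell\cdot\Delta_j(\psi\circ\ell)$ are nonnegative. By \eqref{eq:bform} it suffices to prove that $d_3\le d_0+d_1+d_2$.

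Put $\delta:=\psi(1/3)-\psi(-1/3)$. Since $|\ell(e_3^\pm)|\le1/3$, we have $d_3\le\frac23\delta$. For $j\le2$ write $\omega^j\bar\zeta=e^{\mathrm i\theta_j}$, so that
\[
\ell(e_j^\pm)=\cos\theta_j\mp\sin\theta_j .
\]
Modulo $\pi$, the three angles $\theta_j$ are spaced by $\pi/3$. Hence one of them satisfies $|\sin\theta_j|\ge\sqrt3/2$ and $|\cos\theta_j|\le1/2$. For this $j$, the interval with endpoints $\ell(e_j^\pm)$ has length at least $\sqrt3$. It contains $[-1/3,1/3]$, because $(\sqrt3-1)/2>1/3$. Thus $d_j\ge\sqrt3\,\delta\ge d_3$, which proves the claim.

By Lemma \ref{lem:string}, the operator $A_{\varepsilon b}$ satisfies (i.1) and (i.2) for every $\varepsilon>0$. Dispersivity for $p=1$ follows by approximating $\varphi_1$ from below by continuous nondecreasing functions.

\step{OP1.3} {\it We claim that there is $\varepsilon>0$ such that $A:=A_{\varepsilon b}$ violates $\mathbf{H_\vee}$ for every $p$.}

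Let $\ell_k(z):=\mathrm{Re}(z\bar\omega^k)$, $k=0,1,2$. At each $v\in V$ the maximum $\max_k\ell_k(v)$ is attained at exactly one index $k(v)$, namely
\[
k(e_j^\pm)=j\quad(j\le2),\qquad k(e_3^+)=1,\qquad k(e_3^-)=2 .
\]
In the following sum, the two endpoints of each of the first three segments cancel:
\begin{equation}\label{eq:gain}
\sum_v(b\ell_{k(v)})(v)=\Delta_3\ell_1-\Delta_3\ell_2=\frac2{\sqrt3}.
\end{equation}
For a constant $K>0$ define
\[
f_k(v,\cdot):=K+\ell_k(v)+\varepsilon(b\ell_k)(v)\,w,\qquad k=0,1,2 .
\]
Then $f_k\in D(A)$ and $Af_k(v,\cdot)=\varepsilon(b\ell_k)(v)$. Since $w$ is bounded, we can fix $\varepsilon$, independently of $K$ and $p$, so that on $\{v\}\times S$ the function $f_{k(v)}$ exceeds the other two by a positive constant. Let $F$ and $H$ be the functions which equal $f_{k(v)}$ and $Af_{k(v)}$ on $\{v\}\times S$.

The functions $F-K$ and $H$ are bounded and do not depend on $K$. Hence, by \eqref{eq:gain},
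\[
\lim_{K\to\infty}K^{1-p}\int_EF^{p-1}H\,d\mu=\int_EH\,d\mu=\frac{2\varepsilon}{\sqrt3}>0 .
\]
Fix $K$ such that $F\ge1$ and $\int F^{p-1}H\,d\mu>0$. For all large $\alpha$ we have
\[
\M(f_k)=F,\qquad \M(f_k-\alpha^{-1}Af_k)=F-\alpha^{-1}H,
\]
and
\[
\|F-\alpha^{-1}H\|_p^p=\|F\|_p^p-\frac p\alpha\int_EF^{p-1}H\,d\mu+O(\alpha^{-2})<\|F\|_p^p .
\]
This contradicts \eqref{eq:joint}. Assertion (i.3) now follows from Lemma \ref{lem:nec}.

\step{OP1.4} {\it Let $1<p<\infty$. We claim that there are numbers $\rho_n\to\infty$, indexed by the large powers $n$ of $2$, with the following property. For each $n$ there are a densely defined, symmetric, dispersive operator $A^n$ on a finite union of strings and a finite family $(f_i)\subset D(A^n)$ such that}
\begin{equation}\label{eq:large}
n\|\M(f_i)\|_p\ge\frac{\rho_n}2\big\|\M\big((n-A^n)f_i\big)\big\|_p>0 .
\end{equation}

Let $\mathsf H$ be the Sylvester-Hadamard matrix of order $n$. It is symmetric, its entries are $\pm1$, and $\mathsf H^2=nI$. Let $\kappa$ be its norm on $\ell^p_n$. The eigenvalues give $\kappa\ge\sqrt n$, and the Riesz-Thorin theorem gives $\kappa\le n^{\max(1/p,1/p')}$. Set
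\[
W:=\mathsf H/\kappa,\qquad c:=n/\kappa^2\le1,\qquad \rho_n:=(n/\kappa-2)/4 .
\]
Then $W^2=cI$ and $\rho_n\to\infty$. We consider only those $n$ for which $\rho_n>0$.

Take $V:=\{1,\dots,n\}\times\{-1,1\}$. For $x\in\R^n$ let $u_x(i,s):=sx_i$. Define
\[
U:=\{u_x:x\in\R^n\},\qquad bu_x:=u_{Wx-x}.
\]
The associated form is symmetric. By H\"older's inequality,
\[
\sum_v(bu_x)(v)\,\varphi_p(u_x(v))=\sum_i(Wx-x)_i\,|x_i|^{p-1}\mathrm{sgn}\,x_i\le0 .
\]
So $A_{\varepsilon b}$ is symmetric and dispersive for every $\varepsilon>0$, by Lemma \ref{lem:string}.

For $j=1,\dots,n$ let
\[
x^j:=(2-W)^{-1}\mathsf He_j=\frac{2\mathsf He_j+(n/\kappa)e_j}{4-c},
\]
where $(e_j)$ now denotes the canonical basis of $\R^n$. Let $(u_i)$ be the family of the $2n$ functions $\pm u_{x^j}$. Since $|x^j_j|\ge\rho_n$, we have $\M(u_i)\ge\rho_n$ on $V$. On the other hand $u_{x^j}-bu_{x^j}=u_{\mathsf He_j}$, so $\M(u_i-bu_i)=1$ on $V$.

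The functions $f_i:=u_i+\varepsilon(bu_i)w$ belong to $D(A_{\varepsilon b})$. As $\varepsilon\to0$ we have, uniformly on $V\times S$,
\[
f_i\to u_i,\qquad f_i-\varepsilon^{-1}A_{\varepsilon b}f_i=u_i-bu_i+\varepsilon(bu_i)w\to u_i-bu_i .
\]
Therefore \eqref{eq:large} holds for $A^n:=(n/\varepsilon)A_{\varepsilon b}$ if $\varepsilon$ is small enough.

\step{OP1.5} {\it Proof of (ii).}
Let $A$ be the algebraic direct sum of the operators $A^n$. It is densely defined, symmetric and dispersive on the $L^p$-space of a countable union of strings. A change of variables and of density identifies this space with $\ell^p$ or with $L^p(0,1)$. The identification preserves \eqref{eq:disp}, and it preserves symmetry if $p=2$.

Suppose that an extension $B$ of $A$ generates a positive $C_0$-semigroup on a larger Banach lattice. For all large $n$, the resolvent $(n-B)^{-1}$ exists and is positive, and the norms $\|n(n-B)^{-1}\|$ remain bounded. But Lemma \ref{lem:nec} and \eqref{eq:large} give $\|n(n-B)^{-1}\|\ge\rho_n/2$. This is a contradiction. \qed

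\subsubsection{Proof of Theorem \ref{thm:yes}}

The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii) are trivial, and (ii)$\Rightarrow$(i) is Lemma \ref{lem:nec}. Assume (i) from now on. Let $R^n_\alpha$ be given by Lemma \ref{lem:Rn}, with $R^n_\alpha:=0$ for $n<\alpha$. Fix a free ultrafilter $\cu$ on $\mathbb N$.

\step{OP2.1} {\it Assertion (iii) holds.}

On the ultrapower $X_\cu$ define $G_\alpha[x_n]:=[R^n_\alpha x_n]$ for $\alpha>0$. By \eqref{eq:Rn}, these operators are positive, they satisfy the resolvent equation, $\|\alpha G_\alpha\|\le1$, and
\[
G_\alpha(\alpha-A)f=f,\quad f\in D(A).
\]
Let $Z:=\{z\in X_\cu:\alpha G_\alpha z\to z\mbox{ as }\alpha\to\infty\}$. By Proposition \ref{prop:pseudo}, $Z$ is the closure of the range of $G_\alpha$. Hence it contains $D(A)$, and therefore $X$.

We show that $Z$ is a sublattice. For $z\in Z$ set $v_\alpha:=|\alpha G_\alpha z|$ and $\hat v_\alpha:=\alpha G_\alpha|z|$. Then $0\le v_\alpha\le\hat v_\alpha$ and $v_\alpha\to|z|$. Since $X_\cu$ is an $L^p$-space and $(t-s)^p\le t^p-s^p$ for $0\le s\le t$, we obtain
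\[
\|\hat v_\alpha-v_\alpha\|^p\le\|\hat v_\alpha\|^p-\|v_\alpha\|^p\le\|z\|^p-\|v_\alpha\|^p\longrightarrow0 .
\]
Thus $\hat v_\alpha\to|z|$, that is, $|z|\in Z$.

By Proposition \ref{prop:lattice}, $Z$ is an $L^p$-space. By Proposition \ref{prop:pseudo}, the restriction of $(G_\alpha)$ to $Z$ is the resolvent of an $m$-dispersive extension $B$ of $A$. In the next two steps $G_\alpha$ denotes this restriction.

\step{OP2.2} {\it Under (a), there is a contractive projection $P$ of $Z$ onto $X$ with $0\le P\le I$.}

We identify $X$ with $\ell^p(N)$ for a countable set $N$. For $z=[x_n]\in Z$ let $Pz$ be the coordinatewise limit of $(x_n)$ along $\cu$. Considering finite sets of coordinates, we see that $Pz$ does not depend on the representative and that $\|Pz\|_p\le\|z\|$. Clearly $P$ is positive and equals the identity on $X$.

Let $z\ge0$, with a representative $x_n\ge0$. If $N_0\subset N$ is finite, then $1_{N_0}x_n\to1_{N_0}Pz$ in norm along $\cu$. Hence $1_{N_0}Pz=[1_{N_0}x_n]\le z$. Letting $N_0$ increase to $N$ gives $Pz\le z$.

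\step{OP2.3} {\it Under (a), assertion (iv) holds.}

The operator $Q:=I-P$ is positive and its kernel is $X$. For $k\ge0$ put
\[
B_k:=B-kQ=(B-k)+kP,\qquad D(B_k):=D(B).
\]
Each $B_k$ extends $A$, since $Q$ vanishes on $X$. For $\alpha>0$, the operator $\alpha-B_k$ has the inverse
\[
G^k_\alpha=G_{\alpha+k}\sum_{j\ge0}(kPG_{\alpha+k})^j .
\]
This shows that $G^k_\alpha$ is positive and $\|\alpha G^k_\alpha\|\le1$. Moreover, for $l>k$,
\begin{equation}\label{eq:mono}
G^k_\alpha-G^l_\alpha=(l-k)\,G^k_\alpha QG^l_\alpha\ge0 .
\end{equation}
Decreasing sequences of positive elements of an $L^p$-space converge in norm. So $G^k_\alpha$ converges strongly to a positive operator $G^\infty_\alpha$ as $k\to\infty$. The norm bound, the resolvent equation and the identity $G^k_\alpha(\alpha-A)f=f$ all pass to the limit.

By \eqref{eq:mono} with $k=0$, we have $\|G_\alpha QG^l_\alpha\|\le2/(l\alpha)$, whence $G_\alpha QG^\infty_\alpha=0$. Since $G_\alpha$ is injective on $Z$, it follows that $QG^\infty_\alpha=0$. In other words, $G^\infty_\alpha$ takes its values in $X$. Proposition \ref{prop:pseudo}, applied to the restrictions of the $G^\infty_\alpha$ to $X$, now yields (iv).

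\step{OP2.4} {\it Under (b), assertion (iv) holds.}

Since $X$ is reflexive, we can define $R_\alpha g$ as the weak limit of $R^n_\alpha g$ along $\cu$. Then $R_\alpha$ is positive, $\|\alpha R_\alpha\|\le1$, and $R_\alpha(\alpha-A)f=f$ for $f\in D(A)$. By Proposition \ref{prop:pseudo}, only the resolvent equation remains to be checked. In view of \eqref{eq:Rn}, it suffices to prove the following: if $(g_n)$ is bounded and $g_n\to g$ weakly along $\cu$, then $R^n_\alpha g_n\to R_\alpha g$ weakly along $\cu$.

Let $Y$ be the closure of $(\alpha-A)D(A)$, and write $X=Y\oplus Y'$ with $\dim Y'<\infty$. Decompose $g_n=y_n+y_n'$ and $g=y+y'$ accordingly. Along $\cu$, we have $y_n\to y$ weakly and $y_n'\to y'$ in norm. For $n\ge\alpha$, the bounded operators $R^n_\alpha$ and $R_\alpha$ agree on $(\alpha-A)D(A)$, and hence on $Y$. Consequently
\[
R^n_\alpha g_n=R_\alpha y_n+R^n_\alpha y'+R^n_\alpha(y_n'-y')\longrightarrow R_\alpha y+R_\alpha y'=R_\alpha g
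\]
weakly along $\cu$. \qed

\section{Consequences of the main results}\label{s:cons}

\subsection{Maximal operators}

By \cite{Ph59}, the generators of contraction semigroups on a Hilbert space are the maximal densely defined dissipative operators. The correct analogue for positive semigroups on $\ell^p$ is the following.

\begin{coro}\label{coro:max}
A densely defined operator on $\ell^p$, $1\le p<\infty$, is $m$-dispersive if and only if it is jointly dispersive and has no proper jointly dispersive extension. On the other hand, there are maximal densely defined dispersive operators on $\ell^p$ which are not $m$-dispersive.
\end{coro}

\begin{proof}
A maximal jointly dispersive operator coincides with the extension given by Theorem \ref{thm:yes}, since that extension is jointly dispersive by Lemma \ref{lem:nec}. Conversely, let $A$ be $m$-dispersive and let $\tilde A$ be a jointly dispersive extension. Then $1-A$ is onto and $1-\tilde A$ is injective, so $\tilde A=A$. For the last assertion, apply Zorn's lemma to the dispersive extensions of the operator in Theorem \ref{thm:no}(i).
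\end{proof}

\subsection{Domains which are lattices}

The next result explains why the obstruction of Theorem \ref{thm:no} does not occur for matrices acting on finitely supported sequences, as in \cite{Ka54} and \cite{Ph62}.

\begin{coro}
Let $A$ be dispersive on $X$, and let $D(A)$ be a dense sublattice. Then $\mathbf{H_\vee}$ holds. In particular, if $\mu$ is purely atomic, then $A$ has an $m$-dispersive extension on $X$.
\end{coro}

\begin{proof}
Let $f,h\in D(A)$ with $f\ge0$. Apply \eqref{eq:disp} to $h-tf$, divide by $t$, and let $t\to\infty$. Dominated convergence gives
\[
\int_{[f=0]}Af\,\varphi_p(h)\,d\mu\ge0 .
\]
Let $\mu(E_0)<\infty$, and let $h_0\in X$ be strictly positive. By density, we can let $h$ tend to $1_{E_0}-h_01_{E\setminus E_0}$ almost everywhere, along a sequence dominated in $X$. Then $\varphi_p(h)\to1_{E_0}$, and dominated convergence applies again. As $E_0$ is arbitrary, $Af\ge0$ a.e.\ on $[f=0]$.

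Now let $f_1,\dots,f_n\in D(A)$, and set $g:=\M(f_i)\in D(A)$ and $y:=\M((\alpha-A)f_i)$. By the first part, applied to $g-f_i$, we have $(\alpha-A)g\le(\alpha-A)f_i\le y$ a.e.\ on $[g=f_i]$. These sets cover $[g>0]$. Hence
\[
\alpha\|g\|_p^p\le\int_E(\alpha-A)g\,\varphi_p(g)\,d\mu\le\int_Ey\,\varphi_p(g)\,d\mu\le\|y\|_p\|g\|_p^{p-1},
\]
which is \eqref{eq:joint}.
\end{proof}

\subsection{Stationary solutions of martingale problems}

Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EtKu86} produces stationary solutions when the test functions form an algebra. On a countable space we obtain a criterion for an arbitrary dense domain. By a \emph{stationary solution} we mean a measurable stationary process $(\xi_t)_{t\ge0}$ with marginal $\mu$ such that
\[
f(\xi_t)-f(\xi_0)-\int_0^tAf(\xi_s)\,ds,\quad t\ge0,
\]
is a martingale for every $f\in D(A)$.

\begin{coro}\label{coro:stat}
Let $\mu$ be a probability measure with full support on a countable set. Let $A$ be densely defined on $L^1(\mu)$, with $1\in D(A)$ and $A1=0$. The following assertions are equivalent.
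\begin{enumerate}[(i)]
\item $A$ is jointly dispersive on $L^1(\mu)$.
\item There is a stationary solution.
\item There is a stationary solution which is a time-homogeneous Markov chain.
\end{enumerate}
Dispersivity is not sufficient for (ii), even if $A$ is symmetric.
\end{coro}

\begin{proof}
Assume (i), and let $(T_t)$ be the semigroup on $L^1(\mu)$ given by Theorem \ref{thm:yes}. Then $T_t1=1$. For $0\le f\le1$, contractivity applied to $f$ and to $1-f$ gives $\mu(T_tf)=\mu(f)$. Thus $p_t(i,j):=T_t1_{\{j\}}(i)$ is a stochastic transition function with invariant measure $\mu$, and it is continuous at $t=0$. The corresponding stationary chain is continuous in probability, so it has a measurable version. It solves the martingale problem, because $T_tf-f=\int_0^tT_sAf\,ds$ for $f\in D(A)$. This proves (iii), which implies (ii).

Assume (ii), and define
\[
G_\alpha g(i):=\mathbb E\Big[\int_0^\infty e^{-\alpha t}g(\xi_t)\,dt\ \Big|\ \xi_0=i\Big].
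\]
This operator is positive, and $\|\alpha G_\alpha\|\le1$ on $L^1(\mu)$ by stationarity. The martingale property gives $G_\alpha(\alpha-A)f=f$ for $f\in D(A)$. So (i) follows from Lemma \ref{lem:nec}. For the last assertion, take the atomic example of Step OP1.3 and normalize $\mu$.
\end{proof}

\section{Elements of Banach lattices and pseudo-resolvents}\label{s:elements}

For a free ultrafilter $\cu$ on $\mathbb N$, the ultrapower $X_\cu$ is the space of bounded sequences in $X$ modulo those which tend to $0$ in norm along $\cu$. The class of $(x_n)$ is denoted by $[x_n]$, and its norm is $\lim_\cu\|x_n\|_p$. With the termwise lattice operations, $X_\cu$ is a Banach lattice in which the constant sequences form an isometric copy of $X$. By an $L^p$-space we mean a Banach lattice which is lattice isometric to $L^p(\nu)$ for some measure $\nu$, not necessarily $\sigma$-finite.

\begin{prop}[cf.\ \cite{He80} and {\cite[Sections 1.b, 1.c]{LiTz79}}]\label{prop:lattice}
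Let $1\le p<\infty$.
\begin{enumerate}[(i)]
\item Every ultrapower of an $L^p$-space is an $L^p$-space.
\item Every closed sublattice of an $L^p$-space is an $L^p$-space.
\item Every $L^p$-space is the range of a positive contractive projection on its bidual.
\end{enumerate}
\end{prop}

\begin{prop}[cf.\ {\cite[Section III.4]{EnNa00}}]\label{prop:pseudo}
Let $(G_\alpha)_{\alpha>0}$ be positive operators on a Banach lattice $\mathcal W$ such that $\|\alpha G_\alpha\|\le1$ and $G_\alpha-G_\beta=(\beta-\alpha)G_\alpha G_\beta$. Let $\mathcal W_0$ be the closure of their common range.
\begin{enumerate}[(i)]
\item $\mathcal W_0=\{z\in\mathcal W:\alpha G_\alpha z\to z\mbox{ as }\alpha\to\infty\}$.
\item If $\mathcal W_0$ is a sublattice, then $(G_\alpha|_{\mathcal W_0})$ is the resolvent of an $m$-dispersive operator $B$ on $\mathcal W_0$.
\item Let $X$ be a closed sublattice of $\mathcal W$, and let $A$ be densely defined on $X$ with $G_\alpha(\alpha-A)f=f$ for $f\in D(A)$. Then $X\subset\mathcal W_0$, and in the situation of (ii), $B$ extends $A$. If $\mathcal W=X$, then $\mathcal W_0=X$, so that (ii) applies.
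\end{enumerate}
\end{prop}

\begin{proof}
The resolvent equation gives $\alpha G_\alpha G_1=G_1-G_\alpha+G_\alpha G_1$, which tends to $G_1$ in norm. Together with the uniform bound, this proves (i). By (i), the operators $G_\alpha$ are injective on $\mathcal W_0$ and have dense range there. So they form the resolvent of a densely defined operator $B$, which generates a contraction semigroup by the Hille-Yosida theorem. The semigroup is positive because it is the strong limit of $\big(\frac ntG_{n/t}\big)^n$. This proves (ii). In (iii), $D(A)$ lies in the range of $G_\alpha$, so $X\subset\mathcal W_0$. The identity $f=G_\alpha(\alpha-A)f$ then means that $f\in D(B)$ and $Bf=Af$.
\end{proof}

\end{document}
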